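\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\haf}{haf}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Number of Photons Needed \\ for a High-Dimensional GHZ State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optical experiment built from photon-pair sources can be described by an edge-coloured weighted graph, whose perfect matchings add up to the state that it produces. Krenn, Gu and Solt\'esz asked for which $n$, $k$ and $d$ a graph on $n$ vertices, $n-k$ of which serve as triggers, can produce exactly the GHZ state of $k$ parties in dimension $d$. The general constructions available so far use at least of the order of $kd$ vertices.

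We prove that the least such $n$ is $\Theta(k+d)$, uniformly in $k\geq 3$ and $d\geq 2$. We also find its leading term when one parameter dominates: it is $(1+o(1))d$ if $k=o(d)$, and $(1+o(1))k$ if $d\leq k^{1-\varepsilon}$. In particular, $O(\sqrt{k})$ triggers suffice in any fixed dimension, although the Krenn--Gu conjecture rules out every dimension above two when $k\geq 6$ and there are none.
\end{abstract}

\section{Introduction}

A nonlinear crystal emits photons two at a time. To entangle more than two, one arranges many crystals so that they feed a common set of detectors, and keeps only the runs in which every detector receives one photon. If nothing records which crystals fired, the possible explanations of such a run interfere.

Krenn, Gu and Zeilinger observed that this is a statement about graphs \cite{kgz}. Detectors are vertices, and sources are edges; the weight of an edge is an amplitude, and the colours at its ends are the internal modes of the two photons. An explanation of a successful run is then a \emph{perfect matching}.

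The standard test of what these experiments can do is the GHZ state
\[
\frac{1}{\sqrt d}\sum_{c=1}^{d}|c\rangle^{\otimes k},
\]
in which $k$ parties always see the same one of $d$ colours. If every vertex is a party, the prospects are poor. The Krenn--Gu conjecture says that $d\leq 2$ as soon as $k\geq 6$. It was proved for sparse graphs in \cite{cgi}, and the general bound $d<k$ was obtained in \cite{nogo}, which also reports a formally verified proof of the whole conjecture by Rajasekaran.

The way around this obstruction is to pay for extra photons, called triggers or \emph{ancillas}, which are detected but are not part of the state. Their price is the subject of Question 2 of Krenn, Gu and Solt\'esz \cite{kgs}:
\begin{itemize}
\item \emph{for which $n$, $k$ and $d$ is there a graph on $n$ vertices that produces exactly the $d$-dimensional GHZ state on $k$ of them?}
\end{itemize}
We write $n(k,d)$ for the least such $n$.

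When the question was posed, a single example with $k>4$ and $d\geq 3$ was known, with $(n,k,d)=(10,6,3)$. Numerical search has since found further small graphs \cite{pytheus}, and a gadget extracted from such searches can be iterated to reach any dimension with four parties \cite{halo}. The scheme of Xing et al.\ covers all dimensions, with about $d^2/4$ auxiliary pairs for four parties \cite{xing}. The most economical general scheme that we know is that of Chin, Ryu and Kim \cite{chin}. It uses $kd$ single photons, and so gives $n(k,d)=O(kd)$.

There is a reason to suspect that the product $kd$ is the truth: if the input consists of single photons, and the state must be announced without detecting the parties' own photons, then $kd$ photons are necessary \cite[Appendix H]{bartolucci}. The graph model conditions on all the detectors, however, and there the available obstructions are only linear in $k$ and $d$.

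In this paper, we show that these obstructions are tight. For an absolute constant $C$, and all $k\geq3$, $d\geq2$, we prove that
\begin{itemize}
\item $\max(k,d+1)\leq n(k,d)\leq C(k+d)$;
\item $n(k,d)\leq d+Ck^{1/4}d^{3/4}$ whenever $d\geq k$;
\item $n(k,d)\leq k+C(d^2\sqrt{k}+d^4)$, and $n(k,d)=(1+o(1))k$ whenever $d\leq k^{1-\varepsilon}$, for any fixed $\varepsilon>0$.
\end{itemize}
This answers the question up to a constant factor everywhere, and asymptotically in both unbalanced regimes. All the graphs are explicit, and all the states are exact.

To get from $kd$ to $k+d$, we let the parties draw their photons from one shared pool of ancillas. No two of them can use the same ancilla, and an interpolation identity compensates for this exclusion, at the cost of a weight in which every pair of ancillas interacts. The main technical step is to realise that weight with linearly many vertices. For this we use Wakimoto's free field formulae \cite{wakimoto}, read as a statement about perfect matchings.

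\subsubsection*{Background}
No optics or field theory is needed to follow the proofs. Besides linear algebra and residues, we use two published facts, one on diagonal tensors and one on Boolean circuits, and state them where they occur. We write $[r]=\{1,\ldots,r\}$, and $\one[\cdot]$ for the indicator of a condition, and we identify subsets with their indicator vectors. Implied constants are absolute, unless they carry a subscript.

\section{The language}

Our graphs are loopless, may have parallel edges, and have complex edge weights. The \emph{hafnian} $\haf(G)$ is the sum, over the perfect matchings of $G$, of the products of their edge weights. The empty graph has hafnian $1$.

A \emph{graph with $k$ parties} has $k$ distinguished vertices $1,\ldots,k$; the others are its ancillas. Each end of an edge that lies at a party carries a colour from a set of size $d$. For a colouring $c=(c_1,\ldots,c_k)$, let $G_c$ be the graph obtained by deleting every edge that has, at some party $v$, a colour other than $c_v$. The \emph{amplitude} of $c$ is $\haf(G_c)$.

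\begin{dfn}
The graph $G$ is \emph{$k$-monochromatic with $d$ colours} if the $d$ constant colourings have amplitude $1$, and all the others have amplitude $0$. The least number of vertices of such a graph is $n(k,d)$.
\end{dfn}

\begin{remark}
In \cite{kgs}, the ends at ancillas are also coloured, and only colourings in which all ancillas are red may survive. The two definitions are equivalent. In one direction, colour those ends red; in the other, delete the edges that are not red at some ancilla.
\end{remark}

Three observations will be used without further comment.
\begin{enumerate}
\item It is enough that the constant colourings have \emph{non-zero} amplitudes, for we can rescale the edges at party $1$ according to their colour.
\item The function $n(k,d)$ is non-decreasing in both arguments. We can delete a colour; and we can turn a party into an ancilla by forgetting its colours, which sums the amplitudes over them.
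\item A graph on $n$ vertices exists if and only if $n$ is even and $n\geq n(k,d)$, for we can add an isolated edge of weight $1$.
\end{enumerate}

\begin{prop}[Lower bound]\label{prop:lower}
If $k\geq 3$, then $n(k,d)\geq\max(k,d+1)$.
\end{prop}
\begin{proof}
Naslund \cite{naslund} proved that the indicator of the constant tuples in $[d]^k$ has \emph{partition rank} $d$. That is, it is not a sum of fewer than $d$ products $f(c_I)\,g(c_{[k]\setminus I})$, where $I$ is a non-empty proper subset of $[k]$ that may vary from term to term.

Let $G$ be $k$-monochromatic on $n$ vertices, and expand $\haf(G_c)$ according to the vertex $x$ that is matched to party $1$. Each of the $n-1$ terms is such a product, with $I=\{1,x\}$ if $x$ is a party, and $I=\{1\}$ otherwise. Hence $d\leq n-1$. The bound $n\geq k$ is trivial.
\end{proof}

For graphs without ancillas, this is the theorem of \cite{nogo}. The rest of the paper is about upper bounds.

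\subsection*{Networks}

It would be tedious to list every ancilla of our graphs. Instead, we describe a simple graph, together with a device that deletes some of its ancillas in superposition.

\begin{dfn}
A \emph{network} consists of Boolean variables, some declared \emph{external}, and of factors of two kinds.
\begin{itemize}
\item A \emph{local factor} is any complex function of at most three variables.
\item A \emph{hafnian factor} is a weighted graph with each vertex labelled by a variable. Its value is the hafnian of the subgraph induced by the vertices whose label has value $1$.
\end{itemize}
The network \emph{computes} the function of the external variables obtained by summing the product of all factors over the other variables. Its \emph{size} is the number of variables, plus the number of local factors, plus the number of vertices in hafnian factors.
\end{dfn}

Edges do not count towards the size. We will use the following two constructions.

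\emph{Counting.} A Boolean circuit with $g$ binary gates gives a network of size $O(g)$, with one local factor enforcing each gate. The \emph{one-hot code} of an element of a finite set is its indicator vector. The one-hot code of the sum of $r$ bits, as an element of $\{0,\ldots,r\}$, is computed by a circuit with $O(r)$ gates: add in binary, then decode \cite{wegener}. In particular, a network of size $O(r)$ can sum over the one-hot codes of the elements of $[r]$.

\emph{Look-up.} If $a\in[A]$ and $b\in[B]$ are given by their one-hot codes, then any function $f(a,b)$ is a hafnian factor on $A+B$ vertices. Take the complete bipartite graph with weight $f(a,b)$ on the edge $ab$.

\begin{lem}[Control]\label{lem:control}
Let a network of size $N$ compute $\Phi$. Let $G$ be a graph with parties, in which $h$ of the ancillas are labelled by external variables of the network. For an assignment $x$, let $G[x]$ be $G$ without the ancillas whose label has value $0$. Then there is a graph $G'$ with the same parties, and $O(N+h)$ more vertices than $G$, such that
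\[
\haf(G'_c)=\sum_x\Phi(x)\,\haf(G[x]_c)\qquad\text{for all }c.
\]
\end{lem}

\begin{remark}
Reductions of this kind go back to Valiant \cite{valiant}; for the realisation of arbitrary even signatures by perfect matchings, see Curticapean \cite{curticapean}. We encode a local factor as in the normal form of the ZW calculus \cite{zw}: one vertex selects a term, and that choice is copied to the wires of the term.
\end{remark}

\begin{proof}
Add the graphs of the hafnian factors to $G$, as new components made of labelled ancillas, and regard all variables as external. This reduces us to the case where all factors are local. We first allow hyperedges on the ancillas, then make their sizes even, and finally remove them.

Add a vertex, called a \emph{hub}, for each variable $b$ and for each factor $f$. Whenever $f$ involves $b$, add two vertices $(f,b,0)$ and $(f,b,1)$. Then add the following hyperedges.
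\begin{itemize}
\item For each variable $b$ and value $\xi$, a hyperedge of weight $1$ containing the hub of $b$, all the vertices $(f,b,\xi)$, and, if $\xi=0$, all the ancillas labelled $b$.
\item For each factor $f$ and assignment $\alpha$ to its variables, a hyperedge of weight $f(\alpha)$ containing the hub of $f$ and the vertices $(f,b,1-\alpha_b)$.
\end{itemize}
A perfect matching selects one hyperedge at each hub, and so an assignment $x$, and an assignment $\alpha$ for each factor. The vertices $(f,b,0)$ and $(f,b,1)$ are each covered once exactly when $\alpha_b=x_b$. What remains is a perfect matching of $G[x]_c$. So this hypergraph has the required amplitudes, and the sizes of its hyperedges add up to $O(N+h)$.

If the number of vertices is odd, add one more hub, whose only hyperedge is a singleton of weight $1$. Now every perfect matching has an even number of hyperedges of odd size. Number the hubs $1,\ldots,T$, and, for $1\leq j<T$, add vertices $p_j,q_j$ joined by an edge of weight $1$. Replace each hyperedge at hub $j$ by all those of its unions with a subset of $\{q_{j-1},p_j\}$ that have even size, keeping the weight; here $q_0$ and $p_T$ are omitted. Each old perfect matching extends in exactly one way: $p_j$ and $q_j$ are covered by hyperedges if an odd number of the first $j$ selected hyperedges were odd, and by their edge otherwise. Every new perfect matching arises in this way.

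To remove the hyperedges, take commuting variables $y_v$ with $y_v^2=0$, and write $y_e=\prod_{v\in e}y_v$. The weighted number of perfect matchings is the coefficient of $\prod_v y_v$ in $\prod_e(1+w_ey_e)$, where $w_e$ is the weight of $e$. If $|e|\geq 6$, split it as $e'\sqcup e''$ with $|e'|=3$, and take new vertices $p,q$. The coefficient of $y_py_q$ in
\[
(1+y_py_q)(1+w_e\,y_{e'}y_p)(1+y_{e''}y_q)
\]
is $1+w_ey_e$. So we can trade $e$ for an edge, and two hyperedges of sizes $4$ and $|e|-2$.

If $e=\{v_1,v_2,v_3,v_4\}$, put $u_1=-w_ey_{v_1}/12$, and $u_i=y_{v_i}$ for $i>1$. Let $E_2,E_4$ be the elementary symmetric polynomials of degrees $2$ and $4$ in the $u_i$, so that $E_2^2=6E_4$. The coefficient of $y_py_q$ in
\[
(1+y_py_q)\prod_{i}(1+u_iy_p)(1+u_iy_q)\prod_{i<j}(1-2u_iu_j)
\]
is $(1+2E_2)(1-2E_2+12E_4)=1-12E_4=1+w_ey_e$, and all these factors are ordinary edges. Altogether, a hyperedge $e$ costs $O(|e|)$ new vertices.
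\end{proof}

\begin{remark}
The lemma gives $n(k,d)=O(kd)$ at once. Attach $d$ private ancillas to each party, one in each colour, and let the network choose a colour and keep only the ancillas of that colour.
\end{remark}

\section{The identities}

Fix integers $1\leq m\leq r$, and distinct complex numbers $t_1,\ldots,t_r$, the \emph{nodes}. For $S\subseteq[r]$, let
\[
\Lambda(S)=\one[\,|S|=m\,]\prod_{\substack{u,v\in S\\ u<v}}(t_u-t_v)^2.
\]
This is the polynomial part of a bosonic Laughlin wave function. We need two facts about it: it turns products of \emph{distinct} values of a polynomial into a \emph{power} of a single value; and it is computed by a network of size $O(r)$.

Let $\omega(t)=\prod_u(t-t_u)$, and, for $s$ not a node, put
\[
w_u(s)=\frac{1}{\omega'(t_u)\,(t_u-s)^m},\qquad
\kappa(s)=\frac{(-1)^{m(m+1)/2}}{\omega(s)^{m}}\neq0 .
\]

\begin{lem}[Powers]\label{lem:power}
For every polynomial $P$ of degree at most $r-m$,
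\[
\sum_{S\subseteq[r]}\Lambda(S)\prod_{u\in S}w_u(s)P(t_u)=\kappa(s)\,P(s)^m .
\]
\end{lem}
\begin{proof}
By the Cauchy--Binet and Vandermonde formulae, the left-hand side is $\det(h_{a+b})_{0\leq a,b<m}$, where
\[
h_e=\sum_u(t_u-s)^e\,w_u(s)P(t_u).
\]
This is the sum of the residues of $(t-s)^{e-m}P(t)/\omega(t)$ at the nodes. For $e\leq 2m-2$ that function is $O(t^{-2})$ at infinity, so $h_e$ is minus its residue at $s$. Hence $h_{m-1}=-P(s)/\omega(s)$, and $h_e=0$ for $m\leq e\leq 2m-2$. The matrix vanishes below its antidiagonal, and its determinant is $(-1)^{m(m-1)/2}h_{m-1}^m$.
\end{proof}

\begin{remark}
This is Heine's classical formula for Hankel determinants, applied to a discrete measure. It can be seen as a discrete form of the simplest case of Dyson's constant term identity \cite{dyson}.
\end{remark}

\subsection*{Free fields}

The obvious network for $\Lambda$ has one factor for each pair of nodes. To do better, we move the pair interactions into the edges of a hafnian factor.

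For each $x\in\mathbb{C}$, take commuting symbols $\beta(x)$, $\gamma(x)$, $\gamma'(x)$, $\phi(x)$. Give the following weights to unordered pairs of symbols at distinct points:
\begin{equation}\label{eq:pairs}
\{\beta(x),\gamma(y)\}:\ \frac1{x-y},\qquad
\{\beta(x),\gamma'(y)\}:\ \frac1{(x-y)^2},\qquad
\{\phi(x),\phi(y)\}:\ \frac6{(x-y)^2}.
\end{equation}
All other pairs have weight $0$, including all pairs of symbols at the same point. For a monomial $Q$, let $\langle Q\rangle$ be the hafnian of the graph that has one vertex for each factor of $Q$, and these edge weights. Extend $\langle\cdot\rangle$ linearly. Finally, at every point, put
\[
F=\gamma'+\gamma\phi-\gamma^2\beta,\qquad H=\phi-2\gamma\beta .
\]

\begin{remark}
The triple $\beta,H,F$ is Wakimoto's realisation of affine $\mathfrak{sl}_2$ at level $1$ \cite{wakimoto}, and the next lemma is the familiar formula for the correlators of its currents. We include the standard proof by Ward identities, in a form that only involves matchings.
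\end{remark}

\begin{lem}[Correlators]\label{lem:wick}
For distinct points $x_1,\ldots,x_l,y_1,\ldots,y_m$, the bracket $\bigl\langle\prod_i\beta(x_i)\prod_jF(y_j)\bigr\rangle$ is zero if $l\neq m$. If $l=m$, it equals
\[
K_m(x;y)=\frac{\prod_{i<i'}(x_i-x_{i'})^2\prod_{j<j'}(y_j-y_{j'})^2}{\prod_{i,j}(x_i-y_j)^2}.
\]
\end{lem}
\begin{proof}
Each monomial of $F$ has one more symbol of type $\gamma$ or $\gamma'$ than it has of type $\beta$. A matching of non-zero weight pairs these types with each other, so the bracket vanishes unless $l=m$.

Let $A(z)$ and $B(y)$ be polynomials in the symbols at $z$ and at $y$, and let $Q$ involve other points only. If $A$ has no constant term, then $\langle A(z)B(y)Q\rangle$ is a rational function of $z$ that vanishes at infinity, with poles only at the other points. To find its polar part at $y$, sort the matchings by their set of edges between $z$ and $y$. Each such set contributes its weight, times a bracket of the leftover symbols in which no further edge between $z$ and $y$ is allowed. That bracket is regular at $z=y$. By (\ref{eq:pairs}), we may expand inside it, using $\gamma(z)=\gamma(y)+(z-y)\gamma'(y)+O((z-y)^2)$.

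Write $\sim$ for equality of polar parts at $z=y$, for every $Q$. In each line below, the first expression is the sum over the non-empty sets of edges between $z$ and $y$:
\begin{align}
F(z)\beta(y)&\sim\frac1{(z-y)^2}-\frac{H(z)}{z-y}
\ \sim\ \frac1{(z-y)^2}-\frac{H(y)}{z-y},\label{eq:Fb}\\
H(z)\beta(y)&\sim\frac{2\beta(z)}{z-y}\ \sim\ \frac{2\beta(y)}{z-y},\label{eq:Hb}\\
H(z)F(y)&\sim\frac{(6-4)\gamma(y)-2\gamma(z)}{(z-y)^2}
+\frac{-2\gamma(z)\phi(y)+4\gamma(z)\gamma(y)\beta(y)-2\beta(z)\gamma(y)^2}{z-y}
\ \sim\ -\frac{2F(y)}{z-y},\label{eq:HF}\\
F(z)F(y)&\sim\frac{(6-4)\gamma(z)\gamma(y)-\gamma(z)^2-\gamma(y)^2}{(z-y)^2}
-\frac{\gamma(z)^2H(y)-\gamma(y)^2H(z)}{z-y}\ \sim\ 0.\label{eq:FF}
\end{align}
Here the terms with $6$ come from an edge $\phi\phi$, those with $-4$ from two edges $\beta\gamma$ in opposite directions, and all the others from a single edge at a $\beta$. In (\ref{eq:FF}), the first numerator is $-(\gamma(z)-\gamma(y))^2$, and the second vanishes at $z=y$.

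A rational function that vanishes at infinity is the sum of its polar parts. So (\ref{eq:Hb}) and (\ref{eq:HF}) give, for any product $Q=\prod_i\beta(x_i)\prod_jF(y_j)$ at distinct points,
\begin{equation}\label{eq:ward}
\langle H(z)Q\rangle=\Bigl(\sum_i\frac2{z-x_i}-\sum_j\frac2{z-y_j}\Bigr)\langle Q\rangle .
\end{equation}
Now let $C_m(x;y)$ be the bracket in the statement, for $l=m\geq 1$, and regard it as a function of $z=y_m$. By (\ref{eq:FF}), it has no poles at the other $y_j$. By (\ref{eq:Fb}) and (\ref{eq:ward}),
\[
C_m(x;y)=\sum_{i}\Biggl[\frac1{(z-x_i)^2}+\frac1{z-x_i}\Biggl(\sum_{j<m}\frac2{x_i-y_j}-\sum_{i'\neq i}\frac2{x_i-x_{i'}}\Biggr)\Biggr]\,C_{m-1}(x\setminus x_i;\,y\setminus y_m).
\]
The function $K_m$ obeys the same recursion. Indeed, it vanishes as $z\to\infty$, and its only poles are the $x_i$. At $z=x_i$, the function $(z-x_i)^2K_m$ has value $K_{m-1}(x\setminus x_i;y\setminus y_m)$, and its logarithmic derivative is the expression in round brackets. Since $C_0=K_0=1$, the claim follows.
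\end{proof}

\begin{prop}\label{prop:laughlin}
The function $\Lambda$ is computed by a network of size $O(r)$.
\end{prop}
\begin{proof}
Choose distinct points $y_1,\ldots,y_m$ that are not nodes. We use one hafnian factor, with the edge weights (\ref{eq:pairs}). For each $u$, it has a vertex $\beta(t_u)$, labelled by the external variable $\one[u\in S]$. For each $j$, it has six vertices at $y_j$, in three groups:
\[
\gamma';\qquad \gamma,\ \phi;\qquad \gamma,\ \gamma,\ \beta .
\]
Each group is labelled by a variable of its own. A local factor requires exactly one of these three variables to be $1$, and gives the three cases weights $1$, $1$ and $-1$.

This network computes $\langle\prod_{u\in S}\beta(t_u)\prod_jF(y_j)\rangle$. By Lemma \ref{lem:wick}, we obtain $\Lambda(S)$ if we add the constant factor $\prod_{j<j'}(y_j-y_{j'})^{-2}$, and, for each $u$, the local factor that equals $\prod_j(t_u-y_j)^2$ if $u\in S$, and $1$ otherwise.
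\end{proof}

\section{The linear bound}

The GHZ state corresponds to the polynomial $\sum_cz_c^k$, and the fact that an ancilla is matched only once corresponds to using each linear form at most once in a product. So we want to express a power sum through products of distinct members of a small family of linear forms.

Lemma \ref{lem:power} already does this with $k+d-1$ forms, if we take $m=k$ and let the $z_c$ be $d$ values of $P$. The difficulty is that the weight of every node then depends on the colour, and looking all these weights up is too expensive. We avoid this by using polynomials in \emph{two} variables, that is, a product of two Reed--Solomon codes. The colour will then interact only with the row and column sums of an array.

\begin{prop}[Pool]\label{prop:pool}
Let $m,p\geq1$, $r=m+p-1$, and $R=[r]^2$. There are linear forms $\ell_\sigma$, $\sigma\in R$, in variables $z_c$, $c\in[p]^2$, non-zero constants $\lambda_c$, and a function $\Phi$ of the subsets of $R$, such that
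\begin{enumerate}
\item $\Phi(Z)=0$ unless $|Z|=m^2$;
\item $\sum_{Z}\Phi(Z)\prod_{\sigma\in Z}\ell_\sigma(z)=\sum_c\lambda_c\,z_c^{m^2}$;
\item $\Phi$ is computed by a network of size $O(r^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose nodes $t_1,\ldots,t_r$, and distinct points $s_1,\ldots,s_p$ that are not nodes. Let $P$ be the polynomial in two variables, of degree at most $p-1=r-m$ in each, such that $P(s_i,s_j)=z_{(i,j)}$. Put $\ell_{(u,v)}(z)=P(t_u,t_v)$.

For $Z\subseteq R$, write $Z_u=\{v:(u,v)\in Z\}$. For subsets $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_r$ of $[r]$, let
\[
a_u=\#\{g:u\in X_g\}\leq m,\qquad b_v=\#\{u:v\in Y_u\}\leq r .
\]
Define
\[
\Phi(Z)=\sum_{i,j\in[p]}\ \sum_{X,Y}\ \prod_{g=1}^m\Lambda(X_g)\ \prod_{u=1}^r\Biggl(\Lambda(Y_u)\,\one\bigl[Z_u\subseteq Y_u,\ |Z_u|=a_u\bigr]\,\frac{w_u(s_i)^{a_u}}{\binom m{a_u}}\Biggr)\prod_{v=1}^r w_v(s_j)^{b_v}.
\]
In a non-zero term, each $X_g$ has $m$ elements, so $|Z|=\sum_ua_u=m^2$. This proves the first claim.

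For the second, fix $i$, $j$ and $X$. Since $\prod_vw_v(s_j)^{b_v}=\prod_u\prod_{v\in Y_u}w_v(s_j)$, the sum over $Y$ and $Z$ splits into one sum for each $u$. Apply Lemma \ref{lem:power} to the polynomial $1+\theta P(t_u,\cdot)$ at $s_j$, and compare the coefficients of $\theta^{a_u}$:
\[
\sum_{Y_u}\Lambda(Y_u)\prod_{v\in Y_u}w_v(s_j)\sum_{\substack{Z_u\subseteq Y_u\\|Z_u|=a_u}}\ \prod_{v\in Z_u}P(t_u,t_v)=\kappa(s_j)\binom m{a_u}P(t_u,s_j)^{a_u}.
\]
The binomial coefficients cancel. Summing now over $X$, we obtain
\[
\kappa(s_j)^r\sum_X\prod_g\Lambda(X_g)\prod_u\bigl(w_u(s_i)P(t_u,s_j)\bigr)^{a_u}
=\kappa(s_j)^r\Bigl(\sum_{S}\Lambda(S)\prod_{u\in S}w_u(s_i)P(t_u,s_j)\Bigr)^m .
\]
By Lemma \ref{lem:power} again, this is $\kappa(s_j)^r\kappa(s_i)^m\,z_{(i,j)}^{m^2}$, as required.

Finally, we count the parts of a network for $\Phi$.
\begin{itemize}
\item The sets $X_g$, $Y_u$, $Z_u$, and the inclusions $Z_u\subseteq Y_u$, take $O(r^2)$ variables and local factors. The sum over the one-hot codes of $i$ and $j$ takes $O(r)$.
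\item There are $m+r$ copies of $\Lambda$, each of size $O(r)$ by Proposition \ref{prop:laughlin}.
\item There are $3r$ counters, for the one-hot codes of $a_u$, $b_v$ and $|Z_u|$, and $r$ comparisons between these codes. Each has size $O(r)$.
\item There are $2r$ look-ups, each of size $O(r)$: one for each $u$, with arguments $(i,a_u)$, and one for each $v$, with arguments $(j,b_v)$.
\end{itemize}
The total is $O(r^2)$.
\end{proof}

\begin{thm}\label{thm:linear}
There is an absolute constant $C$ such that, for all $k\geq3$ and $d\geq2$,
\[
\max(k,d+1)\leq n(k,d)\leq C(k+d).
\]
\end{thm}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound, suppose first that $k=m^2$ and $d=p^2$, and apply Proposition \ref{prop:pool}. Let $G$ have $k$ parties, and one ancilla for each $\sigma\in R$, labelled by $\one[\sigma\in Z]$. For each colour $c\in[p]^2$, join every party to every $\sigma$ by an edge of colour $c$ and weight $\partial\ell_\sigma/\partial z_c$.

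If $|Z|=k$, the perfect matchings are the bijections between the parties and $Z$. By the product rule, the amplitude of $(c_1,\ldots,c_k)$ in $G[Z]$ is
\[
\frac{\partial^k}{\partial z_{c_1}\cdots\partial z_{c_k}}\prod_{\sigma\in Z}\ell_\sigma(z).
\]
Lemma \ref{lem:control} therefore gives a graph on $O(r^2)$ vertices with amplitudes
\begin{equation}\label{eq:amplitude}
\sum_Z\Phi(Z)\,\frac{\partial^k}{\partial z_{c_1}\cdots\partial z_{c_k}}\prod_{\sigma\in Z}\ell_\sigma(z)
=k!\,\lambda_{c_1}\,\one[c_1=\cdots=c_k].
\end{equation}
For general $k$ and $d$, take $m=\lceil\sqrt k\rceil$ and $p=\lceil\sqrt d\rceil$. Then $r^2=O(k+d)$.
\end{proof}

\section{The leading term}

We have made no effort to keep $C$ small. When one parameter dominates, however, we can confine the network to a vanishing fraction of the graph, and $C$ disappears from the leading term.

\subsection*{Many colours}

Here we replace each ancilla of the pool by a block of about $q^2$ vertices, one of which is selected by a row and a column. Since all blocks use the same row and column, the number of colours is multiplied by $q^2$, while the network only grows by a factor of $q$.

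\begin{prop}[Blocks]\label{prop:blocks}
For $m,p\geq1$, $r=m+p-1$, and odd $q\geq1$,
\[
n(m^2,p^2q^2)\leq r^2\bigl(q^2+O(q)\bigr).
\]
\end{prop}
\begin{proof}
Take $R$, $\ell_\sigma$ and $\Phi$ from Proposition \ref{prop:pool}, and put $k=m^2$. For $a\in[q]$, define $\alpha_a$ on $\{0,\ldots,q\}$ by $\alpha_a(e)=\one[e=a]-\one[e=0]$. For each $\sigma\in R$, we build a \emph{block} of ancillas, as follows.
\begin{itemize}
\item It has $M=(q+1)^2$ \emph{cells}, indexed by $\{0,\ldots,q\}^2$, and one \emph{filler}. Together they form a complete graph with weights $1$. Note that $M$ is even.
\item It has \emph{probes} $A_1,\ldots,A_q$ and $B_1,\ldots,B_q$. The cell $(e,e')$ is joined to $A_a$ with weight $\alpha_a(e)$, and to $B_b$ with weight $\alpha_b(e')$.
\end{itemize}
The colours are the triples $(c,a,b)$ with $c\in[p]^2$ and $a,b\in[q]$. For each of them, join every party to the cell $(a,b)$ of every block $\sigma$, by an edge of that colour and of weight $\partial\ell_\sigma/\partial z_c$.

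The network sums over $Z\subseteq R$, with weight $\Phi(Z)$, and over $(a,b)\in[q]^2$. In the blocks of $Z$, it keeps the filler, $A_a$ and $B_b$. It deletes all other fillers and probes. Each decision is a conjunction of at most two bits, so the network has size $O(r^2q)$, and it controls $O(r^2q)$ ancillas.

Fix $a$, $b$, and $Z$ with $|Z|=k$. Each block of $Z$ has $M+3$ vertices, an odd number, so at least one party is matched into it. As there are only $k$ parties, each of these blocks receives exactly one, and the other blocks receive none. Each of the latter contributes $(M-1)!!$.

Consider a block of $Z$, in which a party takes the cell $\tau_0\in[q]^2$. The two probes take two other cells, and the remaining $M-2$ vertices are matched in $(M-3)!!$ ways. Let $f(e,e')=\alpha_a(e)$ and $g(e,e')=\alpha_b(e')$. Each of $f$, $g$ and $fg$ sums to zero over the cells, so the probes contribute
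\[
\sum_{\substack{\tau,\tau'\neq\tau_0\\ \tau\neq\tau'}}f(\tau)g(\tau')
=\bigl(-f(\tau_0)\bigr)\bigl(-g(\tau_0)\bigr)+f(\tau_0)g(\tau_0)
=2\cdot\one[\tau_0=(a,b)].
\]
Thus the only colourings that survive have the form $((c_1,a,b),\ldots,(c_k,a,b))$. After summing over $Z$, their amplitudes are those of (\ref{eq:amplitude}), multiplied by a non-zero constant. Summing over $(a,b)$ gives a non-zero amplitude on exactly the constant colourings. By Lemma \ref{lem:control}, the number of vertices is $k+r^2(M+2q+1)+O(r^2q)$, and $k\leq r^2$.
\end{proof}

\begin{thm}\label{thm:colours}
If $d\geq k\geq3$, then $d+1\leq n(k,d)\leq d+O(k^{1/4}d^{3/4})$.
\end{thm}
\begin{proof}
Let $\rho=(d/k)^{1/4}\geq1$, and choose an odd $q$ with $\rho\leq q\leq3\rho$. Take $m=\lceil\sqrt k\rceil$ and $p=\lceil\sqrt d/q\rceil$. Then $m^2\geq k$, $p^2q^2\geq d$, and
\[
rq\leq\sqrt d+mq\leq\sqrt d+6\rho\sqrt k=\sqrt d\,(1+6/\rho).
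\]
Proposition \ref{prop:blocks} gives $n(k,d)\leq(rq)^2(1+O(1/q))=d\,(1+O(1/\rho))$. The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\begin{cor}
For fixed $k\geq3$, the largest dimension of a $k$-party GHZ state produced by a graph on an even number $n$ of vertices is $n-O_k(n^{3/4})$.
\end{cor}

\subsection*{Many parties}

If ancillas are to be few, most parties must be matched with each other. We place them in a lattice, whose matching is determined by what happens at its boundary.

Call a finite set $D\subset\mathbb{Z}^\nu$ \emph{exposed} if each of its points is the unique maximiser over $D$ of some linear functional.

\begin{prop}[Freezing]\label{prop:freeze}
Let $L,W,\nu\geq1$, and let $D\subseteq\{0,\ldots,W\}^\nu$ be an exposed set of $d$ points. Then
\[
n(2L^\nu,d)\leq2L^\nu+O\bigl(\nu\,((L+2W)^\nu-L^\nu)\bigr).
\]
\end{prop}
\begin{proof}
Let $B=\{1,\ldots,L\}^\nu$ and $B^+=\{1-W,\ldots,L+W\}^\nu$. The vertices are a left and a right copy of $B^+$, and the parties are the two copies of $B$. So there are $h=2((L+2W)^\nu-L^\nu)$ ancillas. The colours are the points of $D$. For each $\delta\in D$, join $x$ on the left to $x+\delta$ on the right, whenever both exist, by an edge of weight $1$ and colour $\delta$.

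The network sums over $\delta\in D$. It keeps the vertices of $U_\delta=B\cup(B-\delta)$ on the left, and those of $U_\delta+\delta=(B+\delta)\cup B$ on the right. Both sets lie in $B^+$ and contain $B$, so only ancillas are deleted.

A perfect matching of what remains is a bijection $x\mapsto x+\delta(x)$ from $U_\delta$ to $U_\delta+\delta$, with every $\delta(x)\in D$. Adding up the points of its image, we find
\[
\sum_{x\in U_\delta}\delta(x)=|U_\delta|\,\delta .
\]
Applying the functional that exposes $\delta$ shows that $\delta(x)=\delta$ for all $x$. So there is exactly one perfect matching, and it gives all parties the colour $\delta$.

It remains to bound the network. From the one-hot code of $\delta$, a circuit with $O(\nu(d+W))$ gates computes all the bits $\one[\delta_i\leq e]$, for $i\in[\nu]$ and $0\leq e\leq W$. Each ancilla $x$ is kept under a condition $x\pm\delta\in B$, which is a conjunction of $2\nu$ such bits, their negations, or constants. Since both $d$ and $W$ are at most $(2W)^\nu\leq h$, the network has size $O(\nu h)$. Now apply Lemma \ref{lem:control}.
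\end{proof}

\begin{remark}
For $D=\{(0,0),(1,0),(0,1)\}$, the graph is the honeycomb lattice, and the three matchings are its three frozen dimer configurations. Summing displacements in convex position is the argument behind Behrend's construction \cite{behrend}. Li and Liu \cite{liliu} use it to build GHZ states from three-photon sources, without ancillas.
\end{remark}

\begin{thm}\label{thm:parties}
For all $k\geq3$ and $d\geq2$,
\[
k\leq n(k,d)\leq k+O(d^2\sqrt k+d^4).
\]
Moreover, for every $0<\varepsilon<1$ there is $\eta>0$ such that $n(k,d)\leq k+O_\varepsilon(k^{1-\eta})$ whenever $d\leq k^{1-\varepsilon}$.
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:freeze} with $L=\lceil(k/2)^{1/\nu}\rceil$, so that $k\leq2L^\nu\leq k+O_\nu(k^{1-1/\nu})$.

For the first bound, take $\nu=2$, $W=d^2$, and $D=\{(i,i^2):0\leq i<d\}$. The functional $(x,y)\mapsto2ix-y$ exposes $(i,i^2)$, and $(L+2W)^2-L^2=O(d^2\sqrt k+d^4)$.

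For the second, fix an integer $\nu>2/\varepsilon$, and let $W=\lceil(\nu d)^{1/(\nu-2)}\rceil$. The squared Euclidean norm takes at most $\nu W^2+1\leq\nu(W+1)^2$ values on $\{0,\ldots,W\}^\nu$. So some sphere centred at the origin contains at least $(W+1)^{\nu-2}/\nu\geq d$ points of this box. Let $D$ consist of $d$ of them; the inner product with $\delta$ exposes $\delta$. Put
\[
\eta=\frac1\nu-\frac{1-\varepsilon}{\nu-2},
\]
so that $0<\eta<1/\nu$ by the choice of $\nu$. Then $W/L=O_\varepsilon(k^{-\eta})$, and hence $(L+2W)^\nu-L^\nu=O_\varepsilon(k^{1-\eta})$.
\end{proof}

\section{Conclusions and outlook}

We have determined the order of magnitude of $n(k,d)$ over the whole range of Question 2 of \cite{kgs}: the number of photons needed for an exact GHZ state grows like the sum of the number of parties and the dimension. When $k=o(d)$, one photon per colour is asymptotically necessary and sufficient. When $d\leq k^{1-\varepsilon}$, the same is true of one photon per party.

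We have not determined $n(k,d)$ exactly, and two gaps seem worth closing. The first is the leading constant in the remaining range, in particular for $k=d$. There we know only that $n(k,k)/k$ lies between $1$ and an absolute constant.

The second is the true number of ancillas in a fixed dimension. The Krenn--Gu conjecture says that $n(k,3)-k$ is positive for $k\geq6$, and Theorem \ref{thm:parties} says that it is $O(\sqrt k)$. We do not know whether it is unbounded. A proof that it grows like $\sqrt k$ would be a natural quantitative form of the conjecture.

Finally, photons are the only resource that we have counted. The graphs of Theorem \ref{thm:linear} are dense, their weights vary widely, and we make no claim about their count rates. It would be useful to know how small the number of sources can be when the number of photons is $O(k+d)$, and what probability of success is compatible with it.

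\end{document}
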